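\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\head}[1]{\bigskip\noindent{\it #1}\par\medskip}
\begin{document}

\title{A sharp lower bound on the isospin breaking of the X(3872) as a deuson}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The isospin content of the X(3872) as a deuteronlike $D\bar D^*$ state has so far been
computed for particular potentials and cutoffs, or for forces of zero range. We prove an
inequality for it that holds for all non-negative radial shapes of the central and tensor
forces, whatever their range. Attractive isospin-independent forces and a charmonium core
may be added. The inequality contains only the binding energy and the threshold splitting,
is valid for binding energies up to 0.54 MeV, and has the best possible constant. At a
binding energy of 0.16 MeV it requires an isovector probability of at least 27\%. Zero-range
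forces give 28.7\%, so this bound cannot be raised by as much as two percentage points.
\end{abstract}

\noindent PACS: 12.39.Pn; 14.40.Rt; 03.65.Ge
\medskip

The X(3872), discovered by Belle\cite{Belle}, is now known to have
$J^{PC}=1^{++}$\cite{LHCbJ}. A combined fit to BESIII and LHCb data\cite{Ji} places it
$B=0.16^{+0.07}_{-0.06}$ MeV below the $D^0\bar D^{*0}$ threshold, while the $D^+D^{*-}$
threshold lies $\Delta=8.23$ MeV higher. Its coupling to $J/\psi\rho$ is about a quarter of
that to $J/\psi\omega$\cite{Ji,LHCbw}.

T\"ornqvist had predicted such a state, a deuson, from pion exchange\cite{T94}. In
Ref.~\cite{T04} he solved the four coupled equations for the neutral and charged S- and
D-waves, with $B=0.5$ MeV and one regularization of the potential. He found that the neutral
component dominates, so that the state has a substantial $I=1$ part. Later calculations
varied the short-distance terms and added further exchanges and
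channels\cite{TC,Lee,LiZhu}. Li and Zhu, for example, obtained 26\% of $I=1$ at $B=0.3$
MeV\cite{LiZhu}. Isospin breaking has also been studied with short-range
forces\cite{Vol,Gam,HNV} and with contact terms plus dynamical pions\cite{Ji,Zhang,Peng}.
Most recently it was shown that isospin breaking in the pole couplings is controlled by the
isovector interaction and disappears with it\cite{Dong}. Each of these works either chooses a
potential and a regulator or neglects the range of the force. To our knowledge none
says how small the $I=1$ part of the wave function could be made by another choice.

Here we answer this question for the model of Ref.~\cite{T04} with arbitrary non-negative
radial functions, defined in Eq.~(\ref{V}) below. Let $P_n,P_c$ be the neutral and charged
probabilities and $P_0,P_1$ those of isospin 0 and 1, all including the D-waves. With the
reduced mass $\mu$, let
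\[
k=\sqrt{2\mu B},\qquad K=\sqrt{2\mu(B+\Delta)} .
\]
We prove that {\it for $0<B\le\Delta/15$ the ground state of every such potential obeys}
\begin{equation}
P_0-P_1\le \frac{4k}{K+k}\,P_n ,\label{main}
\end{equation}
{\it and that the coefficient cannot be lowered.} From this we derive
\begin{equation}
P_1\ge\frac{(K-k)^2}{2(K+k)^2+8k^2},\qquad P_c\le\frac{2k}{K+3k}.\label{cor}
\end{equation}
These formulas are evaluated in Table 1.

\begin{table}[htb]
\centering
\begin{tabular}{ccc|cc|c}
\hline
$B$ [MeV]&$k$ [MeV]&$K$ [MeV]&$P_1$ at least&$P_1$ at zero range&$P_c$ at most\\
\hline\hline
0.05& 9.8&126.5&35.8\%&36.6\%&12.7\%\\
0.10&13.9&126.9&30.9\%&32.2\%&16.5\%\\
0.16&17.6&127.4&27.0\%&28.7\%&19.6\%\\
0.23&21.1&127.9&23.7\%&25.7\%&22.1\%\\
0.30&24.1&128.4&21.2\%&23.4\%&24.1\%\\
0.50&31.1&129.9&16.3\%&18.8\%&27.9\%\\
\hline
\end{tabular}
\caption{The bounds (\ref{cor}) for $\mu=966.6$ MeV and $\Delta=8.23$ MeV. The infimum of
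$P_1$ over all potentials (\ref{V}) lies between the fourth and fifth columns.}
\end{table}

Four points about the scope of the result:
\begin{itemize}
\item No cutoff, coupling constant or range appears, and nothing is expanded in $\Delta$ or
in the tensor force.
\item The isovector force may be repulsive, as for pion exchange, or attractive, as in
Refs.~\cite{Zhang,Dong}.
\item If there is no tensor force, Eqs.~(\ref{main}) and (\ref{cor}) hold for every $B>0$.
\item The dominance of the neutral component is more general still. We show that the neutral
density exceeds the charged one at every distance, for local isospin-symmetric central and
tensor forces of either sign.
\end{itemize}

\head{The zero-range deuson}

We first recall the case of equality. Let $\psi_n$ and $\psi_c$ be the neutral and charged
wave functions and $O=\langle\psi_n|\psi_c\rangle$ their overlap. The isospin components are
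$(\psi_n\pm\psi_c)/\sqrt2$, so $P_0-P_1=2O$, and Eq.~(\ref{main}) reads
\begin{equation}
(K+k)\,O\le 2kP_n .\label{O}
\end{equation}
For an isoscalar force of zero range the radial functions are $e^{-kr}$ and $e^{-Kr}$ with
equal coefficients\cite{Vol}. Then (\ref{O}) is an equality, $P_c/P_n=k/K$, and
$P_1=(K-k)^2/[2(K+k)^2]$.

Corrections to this limit need not be small, since $1/K\approx1.5$ fm is close to $1/m_\pi$.
Nor do they all have the same sign. Spreading out the attraction favours the neutral channel.
But the isovector repulsion of pion exchange works against the $I=1$ component, and a D-wave
held at short distances by its barrier is nearly isoscalar. We must show that the first
effect always outweighs the other two.

The closest rigorous result known to us is Smorodinsky's theorem that a shallow state in a
purely attractive potential has a positive effective range\cite{Smo,Esp,Ger}. We borrow from
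it the use of an attractive potential times a nodeless wave function as a positive source.
That theorem concerns one S-wave channel, and its conclusion can fail for coupled
channels\cite{Baru}.

\head{The X(3872) as a deuson with arbitrary regularization}

Write $\psi_n=(u_n,w_n)$ and $\psi_c=(u_c,w_c)$ for the reduced $^3S_1$ and $^3D_1$ functions.
We multiply all energies by $2\mu$ and choose units in which
\[
K-k=1,\qquad A\equiv K^2-k^2=K+k=1+2k .
\]
The condition $B\le\Delta/15$ becomes $k\le1/3$. The Hamiltonian $H$ consists of $-d^2/dr^2$,
the barrier $6/r^2$ in the D-waves, the threshold shift $A$ in the charged channels, and
\begin{equation}
V=-\begin{pmatrix}1&2\\2&1\end{pmatrix}\otimes W-U(r)-|v\rangle\langle v|,\qquad
W=C(r)\begin{pmatrix}1&0\\0&1\end{pmatrix}
+T(r)\begin{pmatrix}0&\sqrt2\\ \sqrt2&1\end{pmatrix}.\label{V}
\end{equation}
The first matrix acts on $(n,c)$ and $W$ acts on (S,D). We assume that $C,T,U$ are bounded,
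non-negative and vanish at infinity. The vector $|v\rangle$ is an isoscalar S-wave with a
square-integrable radial function $v(r)\ge0$. The X(3872) is the ground state, so
$H+k^2\ge0$.

The first term of $V$ is the potential of Ref.~\cite{T04}, with the opposite sign convention
for the D-wave. A monopole, dipole or Gaussian form factor at each vertex turns the Yukawa
function $C$ into a positive superposition of Gaussians. Then $C$ and $T\propto C''-C'/r$ are
both non-negative. The term $U$ is an isospin-independent attraction, as from $\sigma$ and
$\omega$ exchange. Together, $C$ and $U$ give every pair of central potentials with
$V_{I=0}\le V_{I=1}\le-V_{I=0}/3$. The last term results from eliminating a bare $c\bar c$
state above the X(3872), whose transition form factor has one sign. In that case our
probabilities are normalized to the meson-meson part of the state.

Writing $u=u_n$ and $w=w_n$, the neutral equations are
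\begin{align}
-u''+k^2u&=s_n\equiv C(u+2u_c)+\sqrt2\,T(w+2w_c)+Uu+\sigma,\label{Seq}\\
-w''+(6/r^2+k^2)w&=d_n\equiv\sqrt2\,T(u+2u_c)+(C+T)(w+2w_c)+Uw,\label{Deq}
\end{align}
where $\sigma=v(r)\langle v|\psi\rangle$. The charged equations, with sources $s_c,d_c$,
follow by exchanging the two channels and replacing $k$ by $K$.

We need the signs of the wave functions, and use the Perron--Frobenius argument\cite{RS} in
two different bases. The first is formed by the isospin states and the combinations
\[
\xi=(u+\sqrt2\,w)/\sqrt3,\qquad \eta=(\sqrt2\,u-w)/\sqrt3 ,
\]
which diagonalize the tensor force (compare Ref.~\cite{PVRA} for the deuteron). In this basis
all local potentials are diagonal. The remaining couplings are $-2\sqrt2/r^2$ between $\xi$
and $\eta$, $-A/2$ between the two isospins, and $-|v\rangle\langle v|$. None of them is
positive.

Replacing each component of a real ground state by its modulus therefore gives a ground state.
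By the strong maximum principle each of these moduli is either strictly positive for $r>0$ or
identically zero, and the couplings exclude the latter. Equality of the energies then forces
all four original components to have the same sign. Thus the ground state is unique, and
$\xi_n>|\xi_c|$, $\eta_n>|\eta_c|$. In particular
\begin{equation}
u_n^2+w_n^2>u_c^2+w_c^2\qquad\mbox{for all } r>0.\label{point}
\end{equation}
So far the central and tensor potentials could have had any signs, and could have been chosen
independently for the two isospins.

For non-negative $C$ and $T$, all off-diagonal couplings are non-positive also in the basis
$(u_n,w_n,u_c,w_c)$. By uniqueness these four functions are non-negative, and hence so are
the sources. If $T\equiv0$, uniqueness makes the D-waves vanish. Otherwise $w>0$ by
Eq.~(\ref{Deq}). With $a=u_c/u$ and $y=w_c/w$, the two sets of signs give
\begin{equation}
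0\le a\le1,\qquad y\ge0,\qquad w\le\sqrt2\,u,\qquad (1+y)\,w\le\sqrt2\,(1+a)\,u .\label{cone}
\end{equation}

The ratio $y$ is also bounded. Indeed,
\[
\Big(-\frac{d^2}{dr^2}+\frac6{r^2}+K^2-U\Big)(2w-w_c)=2Aw+3\sqrt2\,Tu_c+3(C+T)w_c\ge0 .
\]
The operator on the left is at least $A$, because $H+k^2\ge0$ on neutral D-waves. Multiplying
by the negative part of $2w-w_c$ and integrating gives $y\le2$. All ratios and weight
functions used below are bounded, so the partial integrations leave no boundary terms.

\head{Isospin breaking in the S-wave}

The free S-wave Green's function is
\[
G_k(r,r')=\frac12\int_{|r-r'|}^{r+r'}e^{-k\rho}\,d\rho=e^{-k|r-r'|}\,\Gamma_k(r_<),\qquad
\Gamma_k(r)=\frac{1-e^{-2kr}}{2k},
\]
where $r_<=\min(r,r')$. Hence $u=G_ks_n$ is an integral over $r'$ and $\rho$ with a
non-negative integrand. Dividing this integrand by $u(r)$ defines, for each $r$, an average
$\langle\,\cdot\,\rangle_r$. Put
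\[
L=\langle\rho\rangle_r,\qquad g=\langle e^{-\rho}\rangle_r,\qquad h=1-g .
\]
Then $G_Ks_n=gu$. The operator identities $-\partial_kG_k=2kG_k^2$ and $G_k-G_K=AG_kG_K$ give
\begin{equation}
2k\int u^2=\int L\,us_n,\qquad A\int uu_c=\int h\,us_c ,\label{sum}
\end{equation}
where all integrals are over $0<r<\infty$.

The averages are controlled by the explicit function
\[
Y(r)=-\partial_k\ln\Gamma_k(r)=r+\frac1k-r\coth kr .
\]
It is increasing and concave, with $Y(0)=0$, $Y'(0)=1$ and $Y<1/k$. We claim that
\begin{equation}
L\ge Y,\qquad e^{-L}\le g\le\frac1{1+Y},\qquad a\le2g .\label{con}
\end{equation}
At fixed $r'$ the mean of $\rho$ is $|r-r'|+Y(r_<)\ge Y(r)$, which proves the first
inequality. The second is Jensen's inequality. For the third, $1/\Gamma_k=k+k\coth kr$ is
convex in $k$, so $\Gamma_K/\Gamma_k\le1/(1+Y)$. Therefore
\[
\frac{G_K}{G_k}\le\frac{e^{-|r-r'|}}{1+Y(r_<)}\le\frac1{1+|r-r'|+Y(r_<)}\le\frac1{1+Y(r)} .
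\]
The last follows from $u_c=G_Ks_c$ and $s_c\le2s_n$, which can be read off Eq.~(\ref{Seq}).

Now let $\alpha=a-g$. The function $\zeta=\alpha u$ solves $-\zeta''+K^2\zeta=s_c-s_n$, and
the positive function $\phi=gu$ solves $-\phi''+K^2\phi=s_n$. Jacobi's identity gives
\[
\int\zeta\,(s_c-s_n)-\int s_n\frac{\zeta^2}{\phi}
=\int\phi^2\big[(\zeta/\phi)'\big]^2\ge0 .
\]
We combine this with Eq.~(\ref{sum}) and define
\[
\beta=L-h+\alpha^2/g .
\]
The result is
\[
2k\int u^2-A\int uu_c\ge\int\big[\beta\,us_n-(h+\alpha)\,u(s_c-s_n)\big].
\]
Insert the sources and use $1-a=h-\alpha$. The terms containing $U$ and $\sigma$ are
$(\beta+h^2-\alpha^2)Uu^2+\beta\sigma u$. They are non-negative, since $L\ge h$ and $g\le1$.
Dropping them leaves
\begin{align}
2k\int u^2-A\int uu_c\ \ge{}&\int Cu^2\,\big[(1+2a)\beta+\alpha^2-h^2\big]\nonumber\\
&+\int\sqrt2\,Tuw\,\big[(1+2y)\beta-(h+\alpha)(1-y)\big].\label{S}
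\end{align}

\head{The tensor force and the D-wave}

We bound the D-wave overlap in terms of the same two densities $Cu^2$ and $Tuw$. This takes
two weight functions,
\begin{equation}
\theta=0,\quad\chi^2=\frac{Y^2}5\quad(Y\le1);\qquad
\theta=\frac{Y-1}{Y+2},\quad\chi^2=\frac Y5\quad(Y\ge1).\label{weights}
\end{equation}
Put $\gamma=y-1+\theta$. The two D-wave equations give
\begin{align*}
-(w^2y')'+Aw^2y&=wd_c-w_cd_n\\
&=\sqrt2\,Tuw\,[1-a+(1+2a)(1-y)]+2(C+T)w^2(1-y^2).
\end{align*}
Multiply by $\theta+\gamma=y-1+2\theta$ and integrate. Using $y'(y'+2\theta')\ge-\theta'^2$
and $1-y=\theta-\gamma$, we get
\begin{align}
A\int ww_c\le{}&\int w^2\big[Ay(2-2\theta-y)+\theta'^2\big]
+2\int(C+T)w^2(1+y)(\theta^2-\gamma^2)\nonumber\\
&+\int\sqrt2\,Tuw\,\big[(\theta+\gamma)(h-\alpha)+(1+2a)(\theta^2-\gamma^2)\big].\label{D}
\end{align}
By Eq.~(\ref{cone}) the second term is at most
\begin{equation}
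\int(1+a)\,\theta^2\,\big(4Cu^2+2\sqrt2\,Tuw\big).\label{DD}
\end{equation}

The first term requires a bound on the D-wave itself. We obtain it by applying $H+k^2\ge0$ to
the trial state whose S- and D-waves in channel $j=n,c$ are $2\sqrt2\,\chi w_j$ and
$\chi w_j$. The factor $2\sqrt2$ is chosen because the vector $(2\sqrt2,1)$ has squared norm 9
and gives $W$ the matrix element $9(C+T)$. Omitting the negative term $-|v\rangle\langle v|$
only raises the energy, so
\[
0\le9J+6\int\frac{\chi^2}{r^2}(w^2+w_c^2),
\]
where
\begin{align*}
J=\int\Big\{&[(\chi w)']^2+[(\chi w_c)']^2+\chi^2(k^2w^2+K^2w_c^2)\\
&-\chi^2(C+T)(w^2+4ww_c+w_c^2)-\chi^2U(w^2+w_c^2)\Big\}.
\end{align*}
On the other hand, multiplying the D-wave equations by $\chi^2w_j$, adding and integrating
gives
\[
J=\int\Big(\chi'^2-\frac{6\chi^2}{r^2}\Big)(w^2+w_c^2)+\int\chi^2\sqrt2\,Tuw\,(1+2a+2y+ay).
\]
Eliminating $J$ yields an inequality of Hardy type,
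\begin{equation}
\int Q\,w^2(1+y^2)\le\int\chi^2\sqrt2\,Tuw\,(1+2a+2y+ay),\qquad
Q=\frac{16\chi^2}{3r^2}-\chi'^2 .\label{Hardy}
\end{equation}
The central forces have dropped out. The size of the D-wave is limited by the S-D transition
term alone, which is also a source of the S-wave.

Eqs.~(\ref{S}) and (\ref{D})--(\ref{Hardy}) together give
\begin{equation}
2kP_n-AO\ \ge\int\big({\cal C}\,Cu^2+{\cal T}\sqrt2\,Tuw+{\cal D}\,w^2\big),\label{master}
\end{equation}
with
\begin{align*}
{\cal C}&=(1+2a)\beta+\alpha^2-h^2-4(1+a)\theta^2,\\
{\cal T}&=(1+2y)\beta+(1+2a)\gamma^2+2\alpha\gamma-2h\theta-(3+4a)\theta^2
-\chi^2(1+2a+2y+ay),\\
{\cal D}&=Q(1+y^2)+2k-\theta'^2-Ay(2-2\theta-y).
\end{align*}

\head{The signs of the three coefficients}

It remains to show that ${\cal C},{\cal T},{\cal D}\ge0$ whenever Eqs.~(\ref{cone}) and
(\ref{con}) hold. For $Y\ge1$ we shall use
\begin{equation}
\theta\le\frac{Y+2}{12},\qquad\theta^2\le\frac{Y-1}{12},\label{th}
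\end{equation}
both of which follow from $(Y-4)^2\ge0$.

\medskip\noindent({\it a}) {\it The coefficient ${\cal C}$.} Suppose first that $\theta=0$.
Comparing power series in $h$ term by term,
\[
L-h\ge-\ln(1-h)-h\ge\frac{h^2/2}{1-2h/3}=\frac{3h^2}{2(1+2g)} .
\]
Since $1+2a=1+2g+2\alpha\ge1$, it follows that
\[
{\cal C}\ge\frac{h^2}2+\frac{3\alpha h^2}{1+2g}+\frac{\alpha^2}g
\ge\frac{h^2}2-\frac{9gh^4}{4(1+2g)^2}\ge h^2\Big(\frac12-\frac9{32}\Big)\ge0 .
\]
This argument does not restrict $Y$ or $k$. By Eq.~(\ref{S}) it already proves (\ref{O}) for
$T\equiv0$ and all $B$.

For $Y\ge1$ use $\beta\ge L-1+g$, $\theta^2\le(L-1)/12$ and $\alpha^2-h^2=a^2-2ag+2g-1$. Then
\[
{\cal C}\ge\frac{2+5a}3(L-1)+3g+a^2-1\ge\frac23(L-1)+3e^{-L}-1\ge\frac23\ln\frac92-1 ,
\]
which is positive because $e^3<81/4$.

\medskip\noindent({\it b}) {\it The coefficient ${\cal T}$.} For $Y\le1$ we have $\theta=0$
and
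\begin{align*}
{\cal T}&=(1+2y)[\beta-\chi^2(1+a)]+\gamma^2+2\alpha\gamma+a(2\gamma^2+\chi^2\gamma)\\
&\ge(1+2y)\,[\beta-\chi^2(1+a)-\alpha^2-\chi^4/8].
\end{align*}
Eq.~(\ref{con}) gives $L-h\ge Y-1+e^{-Y}\ge Y^2/(2+Y)$ and $1/g-1\ge Y$. Also
$Y\alpha^2-\chi^2\alpha\ge-\chi^4/(4Y)$. The last square bracket is therefore at least
\[
\frac{Y^2}{2+Y}-\chi^2\,\frac{2+Y}{1+Y}-\frac{\chi^4}{4Y}-\frac{\chi^4}8
=Y^2\Big[\frac{1+Y-Y^2}{5(1+Y)(2+Y)}-\frac Y{100}-\frac{Y^2}{200}\Big],
\]
and this is at least $Y^2(1/30-3/200)\ge0$.

For $Y\ge1$ use $2\alpha\gamma-2h\theta=2a\gamma-2\theta+2g(1-y)$ and
$(1+2y)\alpha^2/g\ge2m\alpha-m^2g$, valid for any $m$. This gives
\begin{align}
{\cal T}\ge{}&(1+2y)(L-1-\chi^2)+\gamma^2-2\theta-3\theta^2+(3-2m-m^2)\,g\nonumber\\
&+a\,[2m+2\gamma+2\gamma^2-4\theta^2-\chi^2(2+y)].\label{Tm}
\end{align}

Let first $Y=1+\tau$ with $0\le\tau\le1$. Then $\theta\le\tau/3$ and $4\theta-\chi^2\le3/5$.
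Substituting $y=1-\theta+\gamma$ and minimizing over $\gamma$, the square bracket in
(\ref{Tm}) is at least $2m-N$, where
\[
N=\frac12+\frac52\chi^2+\frac{\chi^4}8+\theta(4\theta-\chi^2)
\le1+\frac\tau2+\frac{1+3\tau}{200}+\frac\tau5=1.005+0.715\,\tau .
\]
We choose $2m=1.005+0.715\,\tau$ and drop the bracket. The coefficient $c=3-2m-m^2$ is concave
in $\tau$, and its end values show that $1.74(1-0.7\tau)\le c<2$. We may replace $g$ by
$e^{-L}$, and then $L$ by $Y$, since $L+ce^{-L}$ increases for $L\ge1$. As
$e^{-Y}\ge(1-\tau)/e$ and $1.74/e>0.64$,
\[
ce^{-Y}\ge0.64\,(1-0.7\tau)(1-\tau)=0.64-1.088\,\tau+0.448\,\tau^2 .
\]
With $b=Y-1-\chi^2=(4\tau-1)/5$, the other terms, minimized over $\gamma$, are
\begin{align*}
(3-2\theta)b-b^2-2\theta-3\theta^2
&=-\frac{16}{25}+\frac{68}{25}\tau-\frac{16}{25}\tau^2
-\frac{8\tau(1+\tau)}{5(3+\tau)}-3\theta^2\\
&\ge-0.64+1.92\,\tau-\tau^2 .
\end{align*}
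Hence ${\cal T}\ge0.832\,\tau-0.552\,\tau^2\ge0$.

For $Y\ge2$ we take $m=1$ in (\ref{Tm}), which removes the term in $g$, and replace $L$ by
$Y$. We have $2+2\gamma+2\gamma^2\ge3/2$ and $a\le2/(1+Y)$. The terms with an explicit factor
$y$ have the coefficient $2(4Y/5-1)-a\chi^2\ge4/5$, and
$4y/5+\gamma^2\ge4(1-\theta)/5-4/25$. Thus
\[
{\cal T}\ge\frac{4Y}5-\frac9{25}-\frac{14}5\theta-3\theta^2
-a\Big(4\theta^2+\frac{2Y}5-\frac32\Big).
\]
By Eq.~(\ref{th}), and by the tangent at $Y=4$ to the concave function $(2Y-5)/(1+Y)$, the
last product is at most
\[
\frac{11}{15}\max\Big(0,\frac{2Y-5}{1+Y}\Big)\le\frac{11}{15}\cdot\frac{7Y-13}{25}.
\]
Using Eq.~(\ref{th}) also in the other terms gives ${\cal T}\ge(167Y-293)/1500>0$.

\medskip\noindent({\it c}) {\it The coefficient ${\cal D}$.} Only here is $k\le1/3$ needed.
Concavity of $Y$ gives $0\le Y'\le\lambda\equiv Y/r$. Moreover
\begin{equation}
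\lambda^2\ge\Lambda\equiv(1-kY)(1+kY/3).\label{lam}
\end{equation}
To see this, put $z=kr$ and $E=(e^{2z}-1-2z)/(2z^2)\ge1+2z/3+z^2/3$. Then $\lambda=E/(1+zE)$
and $kY=z\lambda$, so (\ref{lam}) is equivalent to $E(E-4z/3)\ge1$. This holds because
$E(E-4z/3)\ge(1+z^2/3)^2-4z^2/9\ge1$.

The estimates that follow show that $Q\ge0$. Minimizing over $y$ then gives
\[
{\cal D}\ge Q+2k-\theta'^2-\frac{A^2(1-\theta)^2}{A+Q}.
\]
For $Y\le1$ we have $\Lambda\ge20/27$, so $Q\ge13\lambda^2/15\ge52/81$. Since $A\ge1$, we also
have $A^2/(A+Q)\le2k+1/(1+Q)$. Therefore ${\cal D}\ge Q-1/(1+Q)>0$.

For $Y\ge1$ we have $Q\ge61\lambda^2/(60Y)$ and
$\theta'^2\le9\lambda^2/(Y+2)^4\le\lambda^2/(9Y)$. With $q=\Lambda/Y$, this gives $Q\ge q$ and
$Q-\theta'^2\ge9q/10$. It suffices to prove
\begin{equation}
\frac9{(Y+2)^2}\,\frac{A^2}{A+q}\le2k+\frac9{10}\,q .\label{last}
\end{equation}
At fixed $Y$, $q$ is concave in $k$, while $A^2/(A+q)$ is jointly convex in $(A,q)$ and
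decreasing in $q$. The left side minus the right side is thus convex in $k$, and we need only
check the ends of the interval $0\le k\le\min(1/3,1/Y)$.

At $k=0$, Eq.~(\ref{last}) becomes $Y(Y^2-5Y+8)+4\ge0$, which is true. At $k=1/Y$, with
$Y\ge3$, it becomes $9\le2(Y+2)$, also true. At $k=1/3$, with $Y\le3$, we have
$q=1/Y-2/9-Y/27$ and need
\[
\frac{25Y}{(Y+2)^2}\le Y\Big(\frac53+q\Big)\Big(\frac23+\frac9{10}q\Big).
\]
The left side equals $\frac{25}8[1-(Y-2)^2/(Y+2)^2]$ and is at most $25/8-(Y-2)^2/8$. By
$q^2\ge2q/3-1/9$, the right side is at least $83/30+107Y/270-83Y^2/810$. The difference of
these two expressions is $(73Y^2-336Y+459)/3240$, which is positive since its discriminant is
negative.

All three coefficients in Eq.~(\ref{master}) are non-negative, and Eq.~(\ref{main}) is proved.

\head{The isovector and charged probabilities}

Put $t=O/P_n$, so that $0\le t\le t_0=2k/(K+k)<1$. The Schwarz inequality gives
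$P_c\ge t^2P_n$. With $P_n+P_c=1$ we find
\[
P_1=\frac12-O\ge\frac12-\frac t{1+t^2}\ge\frac12-\frac{t_0}{1+t_0^2},
\]
which is the first bound in Eq.~(\ref{cor}).

For the second, let $f=\psi_n-\psi_c$ and let $H_{\rm kin}$ be the kinetic energy including
the barrier. Subtracting the charged from the neutral equations gives
$(H_{\rm kin}+k^2+W-U)f=A\psi_c$. If $\tilde f$ has the moduli of the components of $f$, then
\[
A(O-P_c)=\langle f|H_{\rm kin}+k^2+W-U|f\rangle
\ge\langle\tilde f|H_{\rm kin}+k^2-W-U|\tilde f\rangle\ge0 .
\]
The last step is $H+k^2\ge0$ for a purely neutral trial state. Hence $P_c\le O\le t_0P_n$,
which is the second bound.

Finally we show that Eq.~(\ref{main}) is sharp. Take $T=U=v=0$, and let $C$ be a square well
of radius $R$ whose depth is adjusted to the given $B$. Then $s_c\ge s_n$. Inside the well
$\rho\le2R$, so that $h\ge L-\langle\rho^2\rangle_r/2\ge(1-R)L$. Eq.~(\ref{sum}) gives
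$AO\ge(1-R)\,2kP_n$, and equality in (\ref{main}) is approached as $R\to0$. Inside the well we
also have $a\ge g\ge e^{-2R}$, so $s_c/s_n\to1$. The wave functions therefore tend to those of
the zero-range deuson, and $P_1$ tends to the value in the fifth column of Table 1.

\head{Concluding remarks}

The large isovector component found in Ref.~\cite{T04} does not depend on the regularization
used there. Within the class (\ref{V}) it is forced by the two numbers $B$ and $\Delta$, and
at $B=0.16$ MeV it lies between 27\% and 50\%. The upper end follows from $O\ge0$.

Two questions remain open. Although Eq.~(\ref{main}) is sharp, the Schwarz inequality loses a
little, and we have not decided whether the zero-range value is the exact infimum of $P_1$. We
also do not know whether the condition $B\le\Delta/15$ is necessary when there is a tensor
force.

Our bounds concern the whole wave function, much of which lies at large distances. They do not
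determine the ratio of the $J/\psi\rho$ and $J/\psi\omega$ couplings, which probes short
distances\cite{Gam,HNV}. The zero-range deuson shows the difference: its isovector pole
coupling vanishes, in agreement with Ref.~\cite{Dong}, although $P_1=28.7\%$.

We have kept only the threshold splitting, which is the main source of isospin breaking in
Ref.~\cite{T04}. The 0.2\% difference of the reduced masses, the pion mass splitting, the
Coulomb force, the $D^*$ width and the $D^*\bar D^*$ channel are left out. The sign conditions
on $C$ and $T$ are also a real assumption. They can fail if the contact term of pion exchange
is kept\cite{TC}, or if the Yukawa function is replaced by the oscillating potential of an
on-shell pion. For real local potentials of these kinds we have proved only Eq.~(\ref{point}).
The model of Li and Zhu\cite{LiZhu} lies outside our class, but its 26\% at $B=0.3$ MeV
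still respects the bound of 21.2\%. An extension to the three-body $D\bar D\pi$ dynamics would
be the natural next step.

\begin{thebibliography}{99}
\bibitem{Belle} S.-K. Choi et al. (Belle), Phys. Rev. Lett. 91 (2003) 262001.
\bibitem{LHCbJ} R. Aaij et al. (LHCb), Phys. Rev. Lett. 110 (2013) 222001.
\bibitem{Ji} T. Ji, X.-K. Dong, F.-K. Guo, C. Hanhart and U.-G. Mei{\ss}ner, arXiv:2502.04458.
\bibitem{LHCbw} R. Aaij et al. (LHCb), Phys. Rev. D 108 (2023) L011103.
\bibitem{T94} N. A. T\"ornqvist, Z. Phys. C 61 (1994) 525.
\bibitem{T04} N. A. T\"ornqvist, Phys. Lett. B 590 (2004) 209, hep-ph/0402237.
\bibitem{TC} C. E. Thomas and F. E. Close, Phys. Rev. D 78 (2008) 034007, arXiv:0805.3653.
\bibitem{Lee} I. W. Lee, A. Faessler, T. Gutsche and V. E. Lyubovitskij,
Phys. Rev. D 80 (2009) 094005, arXiv:0910.1009.
\bibitem{LiZhu} N. Li and S.-L. Zhu, Phys. Rev. D 86 (2012) 074022, arXiv:1207.3954.
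\bibitem{Vol} M. B. Voloshin, Int. J. Mod. Phys. A 21 (2006) 1239, hep-ph/0509192.
\bibitem{Gam} D. Gamermann, J. Nieves, E. Oset and E. Ruiz Arriola,
Phys. Rev. D 81 (2010) 014029, arXiv:0911.4407.
\bibitem{HNV} C. Hidalgo-Duque, J. Nieves and M. Pav\'on Valderrama,
Phys. Rev. D 87 (2013) 076006, arXiv:1210.5431.
\bibitem{Zhang} Z.-H. Zhang, T. Ji, X.-K. Dong, F.-K. Guo, C. Hanhart, U.-G. Mei{\ss}ner and
A. Rusetsky, JHEP 08 (2024) 130, arXiv:2404.11215.
\bibitem{Peng} F.-Z. Peng, L.-S. Geng and J.-J. Xie, arXiv:2611.11472.
\bibitem{Dong} X.-K. Dong, F.-K. Guo, C. Hanhart, T. Ji and U.-G. Mei{\ss}ner,
arXiv:2608.16266.
\bibitem{Smo} Ya. A. Smorodinsky, Dokl. Akad. Nauk SSSR 60 (1948) 217.
\bibitem{Esp} A. Esposito, L. Maiani, A. Pilloni, A. D. Polosa and V. Riquer,
Phys. Rev. D 105 (2022) L031503, arXiv:2108.11413.
\bibitem{Ger} D. Germani, arXiv:2605.18207.
\bibitem{Baru} V. Baru et al., Phys. Lett. B 833 (2022) 137290, arXiv:2110.07484.
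\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV}
(Academic Press, 1978), Sec. XIII.12.
\bibitem{PVRA} M. Pav\'on Valderrama and E. Ruiz Arriola, Phys. Rev. C 72 (2005) 054002,
nucl-th/0504067.
\end{thebibliography}
\end{document}
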